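\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\caO}{\mathcal O}
\newcommand{\caU}{\mathcal U}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Quantum lattice models at all low temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spin or fermion systems whose classical part selects finitely many spatial patterns and leaves other degrees of freedom degenerate. Fr\"ohlich, Rey-Bellet and Ueltschi obtained their phase diagram at intermediate temperature. We prove that the patterns, their coexistence and the first-order transitions between them persist at every lower temperature, including zero, whatever the degenerate degrees of freedom do. No symmetry is assumed. A two-body perturbation only needs a small first moment, and this decay is optimal. The proof uses the variational principle and no expansion.
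\end{abstract}

\maketitle

\section{Introduction}

This paper is about ordered phases of quantum lattice systems whose classical part has infinitely many ground states. The standard tool for first-order transitions at low temperature is the theory of Pirogov and Sinai \cite{PS}, completed by Zahradn\'\i k \cite{Zah} and extended to restricted ensembles in \cite{BKL}. Quantum perturbations were treated in \cite{BKU,DFF} for finitely many ground states, and in \cite{DFFR,KU} for perturbations that select finitely many. Fr\"ohlich, Rey-Bellet and Ueltschi \cite{FRU} studied the case where the classical energy selects $p$ patterns, called \emph{motives}, each of which remains degenerate.

Their Hamiltonians are of the form $V+K+K'+K''$. The classical part $V$ has a gap $\Delta$ above the motives, and a gap $\Delta_0$ between low and high energies. The term $K'$ acts among high energy states and $K''$ connects low and high energy states. Their main result \cite[Theorem 4.4]{FRU} is the Gibbs phase rule when, in exponentially weighted norms,
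\begin{equation}\label{old}
\beta\Delta\gg1,\qquad \|K\|\ll\beta^{-1},\qquad \|K'\|,\|K''\|\ll\Delta_0,\qquad \|K''\|^2\ll\beta^{-1}\Delta_0 .
\end{equation}
Thus a fixed perturbation puts a lower bound on the temperature. We determine the phase diagram of the motives under the conditions
\begin{equation}\label{new}
1\ll\beta\Delta\le\infty,\qquad \|K\|\ll\Delta,\qquad \|K'\|\ll\Delta_0,\qquad \|K''\|^2\ll\Delta\Delta_0 ,
\end{equation}
in norms with linear or quadratic weights. Two examples show what is gained.

\medskip\noindent
{\bf Example 1: Extended Hubbard model.} At quarter filling, a repulsion $W$ between neighbors favors a chessboard of empty and singly occupied sites, with arbitrary spins. For hopping $t\ll W$ the charge order should survive down to zero temperature. The expansion of \cite{FRU} has to stop before the spins can order. We prove charge order at all low temperatures throughout the interior of the chessboard region. We also prove that the transition to the phase with one particle per site is of first order.

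\medskip\noindent
{\bf Example 2: Long-range perturbations.} Add to an Ising or Potts model a small two-body interaction, classical or quantum and without symmetry, that decays like $|x|^{-\alpha}$. We show that the first-order transitions survive in dimension $\nu\ge2$ if $\alpha>\nu+1$. For $\alpha\le\nu+1$ this is known to be false \cite{vE,BCK}.

\medskip
Our main result, Theorem \ref{main}, says that every ergodic equilibrium state is close to one motive. Theorem \ref{phase} deduces the Gibbs phase rule for motives, and Theorem \ref{twogaps} gives the range \eqref{new}. In the range \eqref{old}, the theorem of \cite{FRU} also asserts that a motive carries a single state and that the free energy is piecewise analytic. We do not prove these two properties. The first is false in the range \eqref{new}; see Section \ref{limits}.

The other results that we know of need additional structure. The Peierls argument of \cite{FL}, and its use for charge order at half filling \cite{Miy}, need reflection positivity. Yin and Lucas \cite{YL} allow gapless systems, and prove symmetry breaking in low energy eigenstates for symmetric perturbations. The recent expansions \cite{DLV,YLKR} concern stabilizer codes whose ground states the perturbation cannot distinguish locally. For classical long-range interactions without symmetry, Park \cite{Par} needs $\alpha>3\nu+1$. With spin-flip symmetry, the decay that we assume was reached in \cite{GGR,Usu}.

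Our goal is the bound that is central in \cite{Zah}: a region with a motive on its boundary cannot undercut the bulk free energy by more than a small surface term. We prove it by studying a smallest counterexample. Measuring the contour through one site shows that this counterexample is nearly pure. Averaging over its translates then shows that it can fill all of space, which contradicts the definition of the free energy.

Section \ref{frame} fixes the framework and Section \ref{results} contains the results. Section \ref{hubbard} treats Example 1. The proof of Theorem \ref{main} is in Section \ref{proof}.

\section{General framework}\label{frame}

\subsection{Basic set-up}

The lattice is $\Z^\nu$ with $\nu\ge2$. Distances are measured with $|\cdot|_\infty$. Two sites are \emph{adjacent} if their distance is $1$, and paths and connectedness refer to this relation. We write $N(x)=\{y:|y-x|_\infty\le1\}$. An \emph{edge} is a pair of sites at Euclidean distance $1$.

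\smallskip\noindent
(i) {\bf Algebras.} Each site carries a Hilbert space of dimension $M<\infty$, describing spins or fermions. The algebra of observables in $A$ is $\caO_A$. For fermions, observables and states are even. Observables in disjoint sets commute.

\smallskip\noindent
(ii) {\bf Entropy.} Let $S_A(\omega)\in[0,|A|\log M]$ be the entropy of the restriction of a state $\omega$ to $A$. It is strongly subadditive. States on disjoint sets have a product, whose entropy is the sum of their entropies \cite{LR,AM}.

\smallskip\noindent
(iii) {\bf Equilibrium states.} Let $\{H_A\}$ be a translation invariant interaction with $\sum_{A\ni0}\|H_A\|<\infty$, and let $0<\beta\le\infty$. For an invariant state $\rho$ with mean entropy $s(\rho)$, set
\[
f(\rho)=\sum_{A\ni0}\frac{\rho(H_A)}{|A|}-\frac{s(\rho)}\beta .
\]
We use the following standard facts \cite{Isr,BR,AM}. This functional is affine and lower semicontinuous. With $H_Q=\sum_{A\subset Q}H_A$ and the limit taken along cubes,
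\begin{equation}\label{vp}
f:=\min_\rho f(\rho)=-\lim_{Q\nearrow\Z^\nu}\frac1{\beta|Q|}\log\Tr e^{-\beta H_Q}.
\end{equation}
For $\beta=\infty$ the right side is the ground state energy per site. The minimizers are the \emph{equilibrium states}. They form a compact convex set whose extreme points are ergodic. For exponentially decaying interactions they are the invariant KMS states, or the invariant ground states if $\beta=\infty$. Periodic interactions are included by grouping sites into blocks.

\subsection{Motives and contours}

We are given a translation covariant family of mutually orthogonal projections $P^0_x,\dots,P^p_x\in\caO_{\{x\}}$ with sum $1$, where $P^i_x\neq0$ for $i\ge1$. The indices $1,\dots,p$ are the motives. All these projections commute. Every state therefore defines a probability law for \emph{labels} $\sigma_x\in\{0,\dots,p\}$, with expectation $\E$. This law is ergodic if the state is.

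For $i\ge1$, the site $x$ is \emph{$i$-correct} if $\sigma\equiv i$ on $N(x)$. It is \emph{excited} if it is $i$-correct for no $i$. The corresponding projections are
\[
\chi^i_x=\prod_{y\in N(x)}P^i_y,\qquad \chi_x=1-\sum_{i=1}^p\chi^i_x .
\]
Adjacent correct sites have the same label. A \emph{contour} is a connected component of the set of excited sites. We write $\gamma(x)$ for the contour containing $x$, with $\gamma(x)=\emptyset$ if $x$ is correct. Since $\nu\ge2$, the complement of a finite contour $\gamma$ has a unique infinite component. Let $\hat\gamma$ be the set of sites outside this component, and let $\bn=(1,0,\dots,0)$.

\begin{lemma}\label{geom}
{\rm(a)} Let $x,y$ be correct sites with different labels, joined by a path that meets only finite contours. Then $x\in\hat\gamma$ or $y\in\hat\gamma$ for one of these contours.

{\rm(b)} If $x\in\hat\gamma$, then $x+k\bn\in\gamma$ for some $0\le k<|\gamma|$. Hence $|\hat\gamma|\le|\gamma|^2$.
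\end{lemma}

\begin{proof}
(a) For a finite connected set $\gamma$, the sites outside $\hat\gamma$ that are adjacent to $\gamma$ form a connected set \cite{Tim}. If $\gamma$ is a contour, these sites are correct. So if $x,y\notin\hat\gamma$, the part of the path between its first and last visits to $\gamma$ can be replaced by a path of correct sites. If this were possible for every contour met, $x$ and $y$ would have the same label.

(b) Both half-lines from $x$ parallel to $\bn$ meet $\gamma$. The first coordinates of the sites of $\gamma$ form an interval of at most $|\gamma|$ integers.
\end{proof}

\section{Results}\label{results}

\subsection{Models with finitely many motives}\label{model}

\subsubsection*{(a) Structure}
The Hamiltonian is $\sum_xV_x+\sum_AT_A$, and it is translation invariant. The operators $V_x\in\caO_{N(x)}$ are self-adjoint and commute with all $P^j_y$. The operators $T_A\in\caO_A$ are self-adjoint and are indexed by finite \emph{connected} sets. A term with disconnected support is assigned to a connected set that contains it.

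\subsubsection*{(b) Assumptions}
\begin{itemize}
\item[{\bf(H1)}] On a motive, $V$ is on-site: $V_x\chi^i_x=h^i_x\chi^i_x$ for a self-adjoint $h^i_x\in\caO_{\{x\}}$ commuting with $P^i_x$. Let $e_i$ be the lowest eigenvalue of $h^i_x$ on the range of $P^i_x$, and let $e_0=\min_ie_i$.
\item[{\bf(H2)}] Excitations cost energy: $V_x\chi_x\ge(e_0+\Delta)\chi_x$ with $\Delta>0$.
\item[{\bf(H3)}] Let $E_x=\Delta+V_x-e_0\ge\Delta$. There are translation invariant numbers $\lambda_A\ge0$, and $\eps>0$, such that
\[
\pm T_A\le\frac{\lambda_A}{|A|}\sum_{x\in A}E_x,\qquad \sum_{A\ni0}\lambda_A\le\eps .
\]
\end{itemize}
Assumption (H3) holds if $\sum_{A\ni0}\|T_A\|\le\eps\Delta$. For two-body terms $T_{xy}$, assigned to shortest paths, it is enough that $\sum_y(1+|y|_\infty)\|T_{0y}\|\le\eps\Delta$. Interactions between the degenerate degrees of freedom are counted in $T$. Relatively bounded perturbations of nondegenerate ground states were studied in \cite{Yar}.

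\subsubsection*{(c) Properties of equilibrium states}

\begin{theorem}\label{main}
There is a constant $C_0$, depending on $\nu$ only, with the following property. Assume {\rm(H1)--(H3)}, let $0<\beta\le\infty$, and suppose that
\begin{equation}\label{delta}
\delta:=C_0\Bigl(\eps+\frac{\log(M+1)}{\beta\Delta}\Bigr)<\frac12 .
\end{equation}
\begin{itemize}
\item[(a)] Every equilibrium state $\rho$ satisfies $\E|\gamma(0)|\le\delta$ and $\rho(V_0)\le e_0+\delta\Delta$.
\item[(b)] For every ergodic equilibrium state $\rho$ there is a unique motive $i$, its \emph{type}, such that $\rho(\chi^i_0)\ge1-\delta$. This motive satisfies $e_i\le e_0+\delta\Delta$.
\end{itemize}
\end{theorem}

\subsubsection*{Remarks}
1. By ergodic decomposition, every equilibrium state has long-range order: $\sigma_x=\sigma_y\neq0$ with probability at least $1-2\delta$, for all $x,y$. A symmetry of the Hamiltonian that permutes the motives without fixing any is spontaneously broken.

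2. We say that type $i$ \emph{occurs} if some ergodic equilibrium state has this type. This happens if and only if some equilibrium state has $\rho(\chi^i_0)>\delta$. Indeed, the maximum of $\rho(\chi^i_0)$ over equilibrium states is attained at an extreme point.

\subsection{Stability of the phase diagram}

Let $p\ge2$, and let $V=V^u$ depend on a parameter $u$ in an open set $\caU\subset\R^{p-1}$.
\begin{itemize}
\item[{\bf(H4)}] The map $u\mapsto V^u_0$ is $C^1$, and (H1), (H2) hold with $P^i_x$ and $\Delta$ independent of $u$. At some $u_0\in\caU$ the energies $e_1,\dots,e_p$ are equal and differentiable. Their gradients $a_i$ at $u_0$ are such that the vectors $a_i-a_p$, $i<p$, are linearly independent.
\end{itemize}

\begin{theorem}[Gibbs phase rule for motives]\label{phase}
Assume {\rm(H4)}. There are a ball $\caU'$ around $u_0$ and $\delta_0>0$, independent of $T$ and $\beta$, such that the following holds whenever $T$ satisfies {\rm(H3)} at $u_0$ and $\delta\le\delta_0$.

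There is a bi-Lipschitz map $\Xi$ from $\caU'$ onto a neighborhood of the origin in the boundary of the positive octant of $\R^p$, such that type $i$ occurs at $u$ if and only if $\Xi_i(u)=0$. In particular, all $p$ types occur at exactly one point of $\caU'$, which is at distance $O(\delta)$ from $u_0$. The free energy is not differentiable at any $u\in\caU'$ where two types occur.
\end{theorem}

\begin{proof}
Let $\Pi^i\le\chi^i_0$ project on the eigenvalue $e_i(u_0)$ of $V^{u_0}_0$ in the range of $\chi^i_0$. Then $V_0^{u_0}-e_0(u_0)\ge b(\chi^i_0-\Pi^i)$ for some $b>0$. By first-order perturbation theory, the derivative of $e_i$ in a direction $w$ is the lowest eigenvalue of $\Pi^i\partial_wV^{u_0}_0\Pi^i$ on the range of $\Pi^i$. Comparing $w$ with $-w$ gives $\Pi^i\nabla V^{u_0}_0\Pi^i=a_i\Pi^i$.

Below, $C'$ depends only on $p,\Delta,b$ and a bound for $\nabla V_0^u$. We choose a small $\eta\in(0,\frac12)$, then the radius $r$ of $\caU'$, and then $\delta_0$. For small $r$ we have $E^{u_0}_x\le2E^u_x$ on $\caU'$, so Theorem \ref{main} applies there with $2\delta$. Define metastable free energies by
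\[
f_i(u)=\min\{f^u(\rho):\rho\text{ invariant},\ \rho(\Pi^i)\ge1-\eta\}\ \ge\ f(u).
\]
An ergodic equilibrium state of type $i$ at $u\in\caU'$ has $\rho(V^{u_0}_0)-e_0(u_0)\le C'(\delta+r)$. Hence $\rho(\Pi^i)\ge1-C'(\delta+r)\ge1-\eta$. Together with Remark 2, this shows that type $i$ occurs if and only if $f_i(u)=f(u)$. In particular $f=\min_if_i$.

If $\rho(\Pi^i)\ge1-\eta$ and $r$ is small, the Cauchy--Schwarz inequality gives
\begin{equation}\label{slope}
|\nabla_uf^u(\rho)-a_i|=|\rho(\nabla V^u_0)-a_i|\le C'\sqrt\eta\qquad(u\in\caU').
\end{equation}
So $f_i(u)-a_i\cdot u$ has Lipschitz constant at most $C'\sqrt\eta$. Moreover $|f_i(u_0)-e_0(u_0)|\le C'\delta$. The upper bound comes from a product of ground states of $h^i$, and the lower bound from \eqref{apriori} below.

Thus $G=(f_i-f_p)_{i<p}$ is an invertible affine map plus a map with small Lipschitz constant, and $|G(u_0)|\le C'\delta$. By the contraction principle, $G$ is bi-Lipschitz from $\caU'$ onto an open set, and it vanishes at a point at distance $O(\delta)$ from $u_0$. Put $G_p=0$ and
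\[
\Xi_i=f_i-f=G_i-\min_jG_j .
\]
The passage from $G$ to $\Xi$ is a bi-Lipschitz bijection from $\R^{p-1}$ onto the boundary of the octant. Finally, if two types occur at $u$, then $f$ is touched from above at $u$ by two $C^1$ functions, whose gradients differ by \eqref{slope}.
\end{proof}

\subsection{Models with low and high energies}

We now take the setting of \cite[Section 4.4]{FRU}.

\subsubsection*{(a) Structure}
The classical part is a periodic sum of functions $\Phi_x$ of the configuration in the cube of radius $R$ around $x$. The states of a site are partitioned into classes. Each of $p$ periodic motives $d$ prescribes a class at every site, and $\Omega_d$ is the set of configurations that follow $d$. A set $\Omega_G\supset\bigcup_d\Omega_d$ of low energy configurations is given. Let $L_A$ project on the span of their restrictions to $A$. The perturbation $K+K'+K''$ is periodic.

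\subsubsection*{(b) Assumptions}
\begin{itemize}
\item[{\bf(D1)}] If the cube of $x$ is not of low energy, then $\Phi_x\ge\max_{\Omega_G}\Phi_x+\Delta_0$.
\item[{\bf(D2)}] If the cube of $x$ follows no motive, then $\Phi_x\ge\min_de_d+\Delta$.
\item[{\bf(D3)}] On $\Omega_d$, $\Phi_x$ depends only on the state at $x$, and its minimum is $e_d$.
\item[{\bf(D4)}] $K'_AL_A=0$, and $L_AK''_AL_A=(1-L_A)K''_A(1-L_A)=0$.
\end{itemize}
We also assume two conventions that are implicit in \cite[Section 6]{FRU}. First, distinct motives differ on the overlap of any two neighboring cubes. Second, if a configuration is not of low energy in $A$, then it is not of low energy in some cube that meets $A$.

Let $\ell(A)$ be the least size of a connected set containing $A$, and put
\[
\|K\|_{(k)}=\sup_x\sum_{A\ni x}\ell(A)^k\|K_A\| .
\]

\subsubsection*{(c) Properties of equilibrium states}

\begin{theorem}\label{twogaps}
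Assume {\rm(D1)--(D4)} and the two conventions. After grouping sites into blocks, {\rm(H1)--(H3)} hold with gap $3^{-\nu}\Delta$ and
\[
\eps=C\Bigl(\frac{\|K\|_{(1)}}\Delta+\frac{\|K'\|_{(2)}}{\Delta_0}+\frac{\|K''\|_{(2)}}{\sqrt{\Delta\Delta_0}}\Bigr),
\]
where $C$ depends only on $\nu$, $R$ and the periods. Hence Theorem \ref{main} applies whenever $\eps$ and $(\beta\Delta)^{-1}$ are small. So does Theorem \ref{phase}, if $\Phi_x$ is $C^1$ in the parameters and the $e_d$ are as in {\rm(H4)}.
\end{theorem}

The norm in \cite{FRU} has the weight $e^{c\ell(A)}$ with $c$ large. The conditions \eqref{old} therefore imply that $\eps$ is small. Our (H4) corresponds to their assumption (D5) in the case of differentiable energies.

\begin{proof}
Take blocks whose side exceeds $2R$ and is a multiple of all periods. A block has label $d$ if it follows the motive $d$, and label $0$ if it follows none. Call an original site \emph{bad} if its cube follows no motive. By the first convention, a block $X$ is excited if and only if $N(X)$ contains the cube of a bad site.

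For each bad $x$, subtract $\Delta$ from $\Phi_x$. Share this amount equally among the blocks $X$ such that $N(X)$ contains the cube of $x$; there are at most $3^\nu$ of them. Let $V_X$ be the sum of the reduced $\Phi_x$, $x\in X$, and of the shares received by $X$. The Hamiltonian is unchanged, and (H1), (H2) hold with gap $3^{-\nu}\Delta$. If some site of $X$ has a cube that is not of low energy, then $E_X\ge3^{-\nu}\Delta_0$.

Attach to each $A$, covariantly, a connected set $\tilde A$ of at most $C\ell(A)$ blocks that covers the $R$-neighborhood of $A$. By the second convention, $\Delta_0(1-L_A)\le3^\nu\sum_{X\in\tilde A}E_X$. By (D4),
\[
\pm K'_A\le\|K'_A\|(1-L_A),\qquad \pm K''_A\le\frac{\|K''_A\|}{\sqrt{\Delta\Delta_0}}\bigl(\Delta+\Delta_0(1-L_A)\bigr).
\]
So the terms in $A$ contribute to $\lambda_{\tilde A}$ at most a constant times
\[
\frac{\|K_A\|}\Delta+\ell(A)\frac{\|K'_A\|}{\Delta_0}+\ell(A)\frac{\|K''_A\|}{\sqrt{\Delta\Delta_0}} .
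\]
A given block belongs to $|\tilde A|\le C\ell(A)$ translates of $\tilde A$, which gives (H3).
\end{proof}

\subsection{Limits of the results}\label{limits}

In both examples the labels are Ising spins $\sigma_x=\pm1$, and $V_x=\Delta\chi_x$.

\subsubsection*{A motive may carry several states}
Put a second Ising spin $s_x$ on each site, and let $T=-J\sum s_xs_y$, summed over edges, with $0<J\ll\Delta$. The two systems decouple. Once $\beta J$ exceeds the critical value of the Ising model, each type contains at least two ergodic states. So the count of states in \cite[Theorem 4.4]{FRU} cannot extend to the range \eqref{new}. We do not know whether it holds at intermediate temperature under our weaker decay.

\subsubsection*{The first moment cannot be relaxed}
We recall the argument of \cite{vE,BCK}. Let $T_{xy}=J(x-y)\sigma_x\sigma_y$, with $J\ge0$ even and summable and $\sum_x|x_1|J(x)=\infty$. Suppose that an equilibrium state has $|\rho(\sigma_0)|\ge0.9$. Then $\rho(\sigma_0\sigma_x)\ge0.8$ for all $x$. Flip the spins in every second slab of width $L$ orthogonal to $\bn$, and average over translations. The mean entropy is unchanged, and the energy per site changes by at most
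\[
\frac1L\Bigl(2\Delta-0.8\sum_{|x_1|\le L}|x_1|J(x)\Bigr).
\]
This is negative for large $L$, a contradiction. So Theorem \ref{main}(b) fails at every temperature, however small $J$ is.

\section{Example: Extended Hubbard model}\label{hubbard}

With $W>0$, and $\langle xy\rangle$ running over edges, the Hamiltonian is
\[
-t\sum_{\langle xy\rangle,\,s=\uparrow,\downarrow}(c^\dagger_{xs}c_{ys}+{\rm h.c.})+U\sum_xn_{x\uparrow}n_{x\downarrow}+W\sum_{\langle xy\rangle}n_xn_y-\mu\sum_xn_x .
\]
Its classical part is $\sum_{\langle xy\rangle}\Phi(n_x,n_y)$, where
\[
\Phi(q,q')=Wqq'+\frac1{2\nu}\bigl[U(\delta_{q,2}+\delta_{q',2})-\mu(q+q')\bigr].
\]
The interior of the chessboard region is the set where
\[
\Delta_{\rm cb}:=\min_q\Phi(q,q)-\min_{q,q'}\Phi(q,q')>0 .
\]
It contains the quarter filled region $0<\mu<\min(U,2\nu W)$. Equilibrium states and ergodicity refer here to the translations in $(2\Z)^\nu$. We put $\tau=|t|+1/\beta$, and $C$ depends on $\nu$ only.

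\begin{theorem}
{\rm(a)} Suppose that $C\tau<\Delta_{\rm cb}$. Each ergodic equilibrium state has a sign $\pm$ such that, for all edges $\langle xy\rangle$ with $x$ even,
\[
\pm\rho(n_x-n_y)\ge1-C\tau/\Delta_{\rm cb}.
\]
Both signs occur.

{\rm(b)} Fix $W$ and $\mu\in(2\nu W,4\nu W)$. There is an interval $I$ around $2\nu W$ such that, for all small $\tau$, there is $U_c\in I$ with $|U_c-2\nu W|\le C\tau$ and the following property. For $U\in I$, the types that occur are the two chessboards with charges $0,2$ if $U<U_c$, the motive with one particle per site if $U>U_c$, and all three if $U=U_c$. At $U_c$ the density of doubly occupied sites jumps by $\frac12-O(\tau)$.
\end{theorem}

Order in the chessboard with charges $0,2$, which is nondegenerate, was known at all low temperatures \cite{DFF,BK}. The degenerate chessboards and the transition in (b) were obtained in \cite{FRU} at intermediate temperature.

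\begin{proof}
Take as motives pairs $(J,J')$ of subsets of $\{0,1,2\}$, prescribing the charges on even and odd sites. We require that $J$ or $J'$ be a singleton, and that distinct motives have disjoint sets $J$ and disjoint sets $J'$. An edge is \emph{bad} if it follows no motive. Suppose that $\Phi\ge\min\Phi+\Delta_1$ on bad edges, with $\Delta_1>0$.

Use blocks of side $2$, and distribute the energy $\Phi-\min\Phi$ of each edge as follows. If the edge follows $(J,J')$, give it to the block of its odd end when $|J|=1$, and to the block of its even end otherwise. If the edge is bad, share it equally among the blocks $X$ such that $N(X)$ contains it. A cube without bad edges follows a single motive. So (H1) and (H2) hold with $e_0=0$ and $\Delta=3^{-\nu}\Delta_1$. The hopping satisfies (H3) with $\eps\Delta\le C\tau$.

(a) We have $\Phi(0,1)+\Phi(1,2)=\Phi(1,1)+\Phi(0,2)+W$. So one of $\Phi(1,2)$ and $\Phi(0,1)$ is at least $\min\Phi+\Delta_{\rm cb}/2$. In the first case take $(\{0\},\{1,2\})$ and its mirror image as motives. In the second case take $(\{0,1\},\{2\})$ and its mirror image. Either way we may take $\Delta_1=\Delta_{\rm cb}/2$, and Theorem \ref{main}(b) gives the bound. A unit translation exchanges the signs.

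(b) Take $(\{0\},\{2\})$, $(\{2\},\{0\})$ and $(\{1\},\{1\})$. At $U=2\nu W$ these are exactly the minimizers of $\Phi$, so one $\Delta_1>0$ serves on a compact interval $I$ around this point. Since $\Phi(0,2)-\Phi(1,1)=(U-2\nu W)/2\nu$, Theorem \ref{main}(b) excludes the third type for $U<2\nu W-C\tau$. It excludes the chessboards for $U>2\nu W+C\tau$.

The density of doubly occupied sites is within $\delta$ of $\frac12$ for the chessboards, and within $\delta$ of $0$ for the third type. By the variational principle it is nonincreasing in $U$. Limits of equilibrium states are equilibrium states, so by Remark 2 the set of $U$ where a given type occurs is closed. The closed sets for the chessboards and for the third type cover $I$, and therefore meet in exactly one point.
\end{proof}

\section{Droplets and the proof of the main theorem}\label{proof}

We normalize $e_0=0$, so that $V_x\ge\Delta\chi_x\ge0$. We write $V_X=\sum_{x\in X}V_x$ and
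\[
\theta=\eps\Delta+\beta^{-1}\log(M+1).
\]
Constants $C$ depend on $\nu$ only. By the choice of $C_0$, the ratio $\theta/\Delta$ is as small as we need. For $\beta=\infty$ all entropy terms are absent.

Let $\pi^i$ be a product of identical ground states of $h^i_x$ in the range of $P^i_x$. By (H3), an invariant state has $f(\rho)\ge\frac12\rho(V_0)-\theta$, while $f(\pi^i)\le\theta$ if $e_i=0$. Hence
\begin{equation}\label{apriori}
|f|\le\theta,\qquad\text{and}\qquad\rho(V_0)\le4\theta\ \text{ for every equilibrium state.}
\end{equation}

\subsection{The free energy of a droplet}

For a finite set $D$, let $\partial D=\{x\in D:N(x)\not\subset D\}$. Let $D^\circ$ be the set of sites at distance at least $3$ from the complement of $D$. Let $\per(D)$ be the number of edges with exactly one end in $D$. Then $|\partial D|\le|D\setminus D^\circ|\le C\per(D)$.

Fix a number $g$ with $|g|\le2\theta$. For a state $\omega$ of the infinite system, define
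\begin{align*}
H^\pm_D&=V_D+\sum_{A\subset D^\circ}T_A\pm\sum_{A\not\subset D^\circ}\frac{\lambda_A}{|A|}\sum_{x\in A\cap D}E_x ,\\
F^\pm_D(\omega)&=\omega(H^\pm_D)-\beta^{-1}S_D(\omega)-g|D| .
\end{align*}
We use $F^-$ for cutting and $F^+$ for gluing.

A site $x$ is \emph{settled} in $\omega$ if $\omega(\chi^i_x)=1$ for some $i$. The pair $(D,\omega)$ is \emph{sealed} if all sites of $\partial D$ are settled. It is an \emph{$i$-droplet} if they are all settled with label $i$. The empty set is an $i$-droplet for every $i$. In a sealed pair, a contour that meets $D$ is almost surely contained in $D$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] $F^-_D(\omega)\ge\frac12\omega(V_D)-3\theta|D|$.
\item[(b)] If a finite family of sets $D_k\subset D$ covers each site of $D$ exactly $m$ times, then $\sum_kF^-_{D_k}(\omega)\le mF^-_D(\omega)$.
\item[(c)] If $\omega(V_x)\le\Delta$ for all $x\in D$, then $F^+_D(\omega)\le F^-_D(\omega)+C\theta\per(D)$.
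\item[(d)] If $(D,\omega)$ and $(D',\omega')$ are $i$-droplets with $D\cap D'=\emptyset$, there is an $i$-droplet $(D\cup D',\omega'')$ with $F^+_{D\cup D'}(\omega'')\le F^+_D(\omega)+F^+_{D'}(\omega')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (H3), $H^-_D\ge\sum_{x\in D}(V_x-\eps E_x)$.

(b) A set $A\not\subset D^\circ$ contributes equally to both sides. If $A\subset D^\circ$ lies in $n$ of the sets $D_k^\circ$, it contributes
\[
nT_A-(m-n)\frac{\lambda_A}{|A|}\sum_{x\in A}E_x\le mT_A
\]
to $\sum_kH^-_{D_k}$. For the entropy, order the sites and write $S_{D_k}$ as the sum of the conditional entropies of each site given the earlier sites of $D_k$. By strong subadditivity, these only decrease if we condition on all earlier sites of $D$. Hence $\sum_kS_{D_k}\ge mS_D$, which is Shearer's inequality \cite{CGFS}.

(c) A connected set that meets $D$ and is not contained in $D^\circ$ meets $D\setminus D^\circ$. Hence $F^+_D-F^-_D\le4\eps\Delta|D\setminus D^\circ|$.

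(d) Let $\omega''$ be the product of $\omega$ on $D$, $\omega'$ on $D'$, and $\pi^i$ elsewhere. A site of $D'$ adjacent to $D$ lies in $\partial D'$, and conversely. So all sites of $\partial D\cup\partial D'$ are $i$-correct in $\omega''$. By (H1), $\omega''(V_x)=\omega(V_x)$ for all $x\in D$, and likewise in $D'$. Finally, $H^+_{D\cup D'}\le H^+_D+H^+_{D'}$ by (H3), and the entropies add.
\end{proof}

\subsection{Measuring contours}

We remove sites from $D$ by measuring labels. An outcome with projection $\Pi$ turns $\omega$ into $\omega'=\omega(\Pi\,\cdot\,\Pi)/\omega(\Pi)$, which conditions the law of the labels in the usual way. Outcomes of probability zero are ignored. Since $V_x$ commutes with $\Pi$, we have $\E\,\omega'(V_x)=\omega(V_x)$.

Let $Y\subset D$ be a set of \emph{seeds} such that all sites of $\partial D\setminus Y$ are settled. Let $X$ be the smallest set that contains $Y$ and every excited site of $D\setminus\partial D$ adjacent to $X$. Let $Z$ be the set of sites of $D$ within distance $2$ of $X$. A \emph{step with seeds $Y$} is the measurement of $(X,\sigma_Z)$, followed by the removal of $X$ from $D$.

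\begin{lemma}\label{step}
After a step, $(D\setminus X,\omega')$ is sealed, and
\begin{equation}\label{stepineq}
F^-_D(\omega)\ge\E\Bigl[F^-_{D\setminus X}(\omega')+\tfrac12\omega'(V_X)-C\theta|X|\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
The labels in $Z$ decide which sites of $D\setminus\partial D$ within distance $1$ of $X$ are excited. Any configuration with the same labels in $Z$ therefore has the same $X$. So each outcome $a$ has a projection of the form $\Pi_a=\prod_{z\in Z(a)}P_z^{\sigma_z}$, and these projections are orthogonal with sum $1$.

A site of $\partial(D\setminus X)$ may lie in $\partial D\setminus Y$, where it was already settled. Otherwise it is adjacent to $X$, it is not excited, and its neighborhood lies in $Z$. So the new pair is sealed.

\emph{Entropy.} Evaluating the outcomes on uniformly random labels gives $\sum_a(p+1)^{-|Z(a)|}=1$. The Shannon entropy $h$ of the outcome is therefore at most $\log(p+1)\,\E|Z|\le5^\nu\log(M+1)\,\E|X|$. The pinching by the $\Pi_a\in\caO_D$ does not decrease the entropy in $D$, so
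\[
S_D(\omega)\le h+\E\,S_D(\omega')\le h+\E\bigl[S_{D\setminus X}(\omega')+|X|\log M\bigr].
\]

\emph{Energy.} Let $A\subset D^\circ$. Then $A\subset(D\setminus X)^\circ$ if and only if $A\cap Z=\emptyset$. The projections $\Pi_a$ with $A\cap Z(a)=\emptyset$ commute with $T_A$. Hence so does the sum $\Pi$ of the remaining projections. We apply (H3) to $\Pi T_A\Pi$, and use that $E_x$ commutes with every $\Pi_a$:
\[
T_A\ge\sum_{a:\,A\cap Z(a)=\emptyset}\Pi_aT_A\Pi_a-\sum_{a:\,A\cap Z(a)\neq\emptyset}\Pi_a\Bigl(\frac{\lambda_A}{|A|}\sum_{x\in A}E_x\Bigr)\Pi_a .
\]
Summing over $A$, and separating the terms $E_x$ with $x\in X$, we get
\[
\omega(H^-_D)\ge\E\,\omega'\Bigl(H^-_{D\setminus X}+\sum_{x\in X}(V_x-\eps E_x)\Bigr).
\]
The two estimates give \eqref{stepineq}.
\end{proof}

After one step, a component of the remaining set may have different labels on different parts of its boundary. Further steps correct this. We write $X^*$ for the set of excited sites in $X$.

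\begin{proposition}\label{explore}
Let $Y\subset D$, and suppose that all sites of $\partial D\setminus Y$ are settled in $\omega$. There is a finite sequence of steps whose outcome is a partition $D=X\cup D_1\cup\dots\cup D_p$ with $X\supset Y$, and a state $\omega'$, with the following properties. Here $v=\E\,\omega'(V_X)$.
\begin{itemize}
\item[(a)] $(D_j,\omega')$ is a $j$-droplet, and $\omega'(V_x)\le\Delta$ for $x\in D_j$. Distinct $D_j$ are not adjacent.
\item[(b)] Almost surely, a connected set of excited sites of $D$ that meets $X$ is contained in $X$.
\item[(c)] $\E|X^*|\le v/\Delta$ and $\E|X\setminus Y|\le4v/\Delta$.
\item[(d)] $F^-_D(\omega)\ge\E\sum_jF^-_{D_j}(\omega')+\frac14v-C\theta|Y|$.
\end{itemize}
\end{proposition}

\begin{proof}
We start with a step with seeds $Y$. From then on the current pair is sealed. Each later step thus reveals which of the removed sites are excited, and removes entirely any contour that it touches. We repeat the following two operations as long as one of them applies.

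\emph{Operation 1.} Suppose that a component of the current set has boundary sites $x,y$ with different labels. For $k=1,2,\dots$, perform a step whose seeds are those of $x+k\bn$ and $y+k\bn$ that are still present. Stop at the first $k$ for which this operation has removed at least $k$ excited sites.

By Lemma \ref{geom}, the component contains a contour $\gamma$ that is hit by one of the two half-lines at some $k<|\gamma|$. So the operation stops by then. Its number of seeds is at most twice the number of excited sites that it removes.

\emph{Operation 2.} Suppose that a remaining site $x$ has expectation of $V_x$ larger than $\Delta$ in the current state. Perform a step with the single seed $x$.

Each operation removes at least one site, so the procedure ends. Let $X$ be the set of all removed sites, and let $D_j$ be the union of the remaining components with boundary label $j$. Then (a) holds. It implies (b), since a site of $D\setminus X$ adjacent to $X$ is correct.

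The expectation of $V_x$ in the current state is a martingale, and $V_x\ge\Delta\chi_x\ge0$. So $\E|X^*|$ and the expected number of seeds of Operation 2 are each at most $v/\Delta$. The set $X\setminus Y$ consists of these seeds, of excited sites, and of at most $2|X^*|$ seeds of Operation 1. This gives (c).

Summing \eqref{stepineq} over the steps, and using Lemma \ref{basic}(b) with $m=1$, we obtain
\[
F^-_D(\omega)\ge\E\sum_jF^-_{D_j}(\omega')+\tfrac12v-C\theta\,\E|X| .
\]
Now (d) follows from (c), because $\theta/\Delta$ is small.
\end{proof}

\subsection{A lower bound for droplets}

Put $\kappa=C_1\theta$, where $C_1\ge1$ depends on $\nu$ only and is chosen below. The constants $C$ do not depend on $C_1$. Having fixed $C_1$, we may assume that $\kappa/\Delta$ is small.

\begin{proposition}\label{droplet}
If $f-\theta\le g\le f$, then every droplet satisfies
\begin{equation}\label{dropbound}
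F^-_D(\omega)+\kappa\per(D)\ge0 .
\end{equation}
\end{proposition}

We first note a consequence of Proposition \ref{explore}. Suppose that all the droplets $(D_j,\omega')$ that it produces satisfy \eqref{dropbound}. We have $\sum_j\per(D_j)\le\per(D)+2\nu|X|$. So (c) and (d) give $F^-_D(\omega)+\kappa\per(D)\ge v/8-C\kappa|Y|$, and therefore
\begin{equation}\label{peierls}
\Delta\,\E|X^*|\le8\bigl[F^-_D(\omega)+\kappa\per(D)\bigr]+C\kappa|Y| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{droplet}]
By continuity in $g$ we may assume that $g<f$. Suppose that \eqref{dropbound} fails. Choose a counterexample $(\Lambda,\omega)$ with $|\Lambda|$ minimal among droplets of all labels, and let $i$ be its label.

\smallskip\noindent
\emph{Step 1: the counterexample is nearly pure.} Apply Proposition \ref{explore} to $\Lambda$ with a single seed $x$. The resulting droplets are smaller than $\Lambda$, so \eqref{peierls} holds, and its bracket is negative. Since $\gamma(x)\subset X^*$,
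\[
\E|\gamma(x)|\le C\kappa/\Delta\qquad\text{for all }x\in\Lambda .
\]

A site $x\in\Lambda$ that is not $i$-correct lies in $\hat\gamma$ for some contour $\gamma\subset\Lambda$. This is clear if $x$ is excited. Otherwise join $x$, inside its component of $\Lambda$, to a site $y$ of that component with maximal first coordinate. The site $y$ is $i$-correct. By Lemma \ref{geom}(b) it lies in no $\hat\gamma$ with $\gamma$ in that component, so Lemma \ref{geom}(a) gives the claim. Consequently,
\begin{equation}\label{pure}
\sum_{x\in\Lambda}\omega(1-\chi^i_x)\le\E\sum_{\gamma\subset\Lambda}|\gamma|^2=\sum_{x\in\Lambda}\E|\gamma(x)|\le\frac{C\kappa}\Delta|\Lambda| .
\end{equation}
In particular $\omega(V_\Lambda)\ge\frac12e_i|\Lambda|$. Since $F^-_\Lambda(\omega)<0$, Lemma \ref{basic}(a) gives $e_i\le12\theta$. Hence the one-site $i$-droplets $(\{x\},\pi^i)$ satisfy
\begin{equation}\label{onesite}
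F^+_{\{x\}}(\pi^i)\le C\theta .
\end{equation}

\smallskip\noindent
\emph{Step 2: the counterexample fills space.} Fix a cube $Q$. Among $i$-droplets $(\Sigma,\eta)$ with $\Sigma\subset Q$, choose one that minimizes
\[
\Psi=F^+_\Sigma(\eta)+\frac\kappa2\per(Q\setminus\Sigma).
\]
A minimizer exists by compactness. We claim that $B=Q\setminus\Sigma$ is empty.

For $a\in\Z^\nu$ let $B_a=B+a$. Apply Proposition \ref{explore} to the state $\omega$, with
\[
D=\Lambda\cap B_a,\qquad Y=\Lambda\cap\partial B_a .
\]
This is allowed because $\partial D\setminus Y\subset\partial\Lambda$. Let $D_*=\bigcup_{j\neq i}D_j$. By Lemma \ref{basic}(d), we may glue together the translate of $(\Sigma,\eta)$ by $a$, the droplet $(D_i,\omega')$, and one-site droplets at all sites of $X$. The result is an $i$-droplet whose complement in $Q+a$ is $(B_a\setminus\Lambda)\cup D_*$. Minimality of $\Psi$, translation invariance and \eqref{onesite} give, for every outcome,
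\begin{equation}\label{compete}
0\le F^+_{D_i}(\omega')+C\theta|X|+\frac\kappa2\per(D_*)+\frac\kappa2\bigl[\per(B_a\setminus\Lambda)-\per(B)\bigr].
\end{equation}

An edge that leaves some $D_j$ starts outside $Y$, so it ends in $B_a$. It therefore ends in $X$ or outside $\Lambda$. Let $m_a$ be the number of edges leaving $\Lambda$ whose inner end is in $B_a$. Then $\per(D_i)\le m_a+2\nu|X|$, and Lemma \ref{basic}(c) gives
\[
F^+_{D_i}(\omega')\le F^-_{D_i}(\omega')+C\theta(m_a+|X|).
\]
For $j\neq i$, the set $D_j$ avoids $\partial\Lambda$, whose sites are $i$-correct. So it is smaller than $\Lambda$ and satisfies \eqref{dropbound}. Thus
\[
F^-_{D_i}(\omega')\le\sum_{j=1}^pF^-_{D_j}(\omega')+\kappa\per(D_*).
\]
For the same reason, an edge leaving $D_j$ with $j\neq i$ ends in $X$. Its end has label $j$, so it is not $i$-correct. Hence
\[
\E\per(D_*)\le2\nu\Bigl(\E|X\setminus Y|+\sum_{y\in Y}\omega(1-\chi^i_y)\Bigr).
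\]
Insert these three bounds into \eqref{compete}, take the expectation, and use Proposition \ref{explore}(c,d). The terms that contain $v$ add up to at most $(C\kappa/\Delta-\frac14)v\le0$. What remains is
\begin{multline}\label{onea}
0\le F^-_{\Lambda\cap B_a}(\omega)+C\theta\bigl(m_a+|\Lambda\cap\partial B_a|\bigr)\\
+C\kappa\sum_{y\in\Lambda\cap\partial B_a}\omega(1-\chi^i_y)+\frac\kappa2\bigl[\per(B_a\setminus\Lambda)-\per(B)\bigr].
\end{multline}

We now sum \eqref{onea} over $a\in\Z^\nu$. All terms vanish unless $B_a$ meets $\Lambda$. Each site belongs to $B_a$ for exactly $|B|$ values of $a$, and to $\partial B_a$ for exactly $|\partial B|\le C\per(B)$ values. By Lemma \ref{basic}(b) and \eqref{pure},
\begin{gather*}
\sum_aF^-_{\Lambda\cap B_a}(\omega)\le|B|\,F^-_\Lambda(\omega),\qquad \sum_am_a=|B|\per(\Lambda),\\
\sum_a|\Lambda\cap\partial B_a|\le C|\Lambda|\per(B),\qquad
\sum_a\sum_{y\in\Lambda\cap\partial B_a}\omega(1-\chi^i_y)\le\frac{C\kappa}\Delta|\Lambda|\per(B).
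\end{gather*}
The boundaries of $B_a\setminus\Lambda$ and $B_a$ differ only on edges that touch $\Lambda$. Such an edge bounds $B_a\setminus\Lambda$ only if it leaves $\Lambda$ and its outer end is in $B_a$. On the other hand, at least $|\Lambda|$ edges in each direction touch $\Lambda$. Each of them bounds $B_a$ for as many $a$ as $B$ has boundary edges in that direction. Therefore
\[
\sum_a\bigl[\per(B_a\setminus\Lambda)-\per(B)\bigr]\le|B|\per(\Lambda)-|\Lambda|\per(B).
\]
Altogether,
\[
0\le|B|\Bigl[F^-_\Lambda(\omega)+\Bigl(\frac\kappa2+C\theta\Bigr)\per(\Lambda)\Bigr]+|\Lambda|\per(B)\Bigl[C\theta+\frac{C\kappa^2}\Delta-\frac\kappa2\Bigr].
\]
Choose $C_1$ so that $C\theta<\kappa/4$, and then $\theta/\Delta$ so small that $C\kappa/\Delta<1/4$. Both brackets are then negative, the first because $\Lambda$ violates \eqref{dropbound}. Hence $B=\emptyset$.

\smallskip\noindent
\emph{Step 3: contradiction.} Comparing the minimizer with the empty droplet gives $F^+_Q(\eta)\le\frac\kappa2\per(Q)$. Since $\|H^+_Q-H_Q\|=o(|Q|)$, the finite volume variational principle yields
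\[
-\beta^{-1}\log\Tr e^{-\beta H_Q}\le\eta(H_Q)-\beta^{-1}S_Q(\eta)\le g|Q|+o(|Q|).
\]
By \eqref{vp} we get $f\le g$, contrary to our assumption.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $g=f$ and let $\rho$ be an equilibrium state. Then $F^-_Q(\rho)=o(|Q|)$ along cubes. As with the ghost field of percolation theory \cite{AB}, we choose the seeds at random. Let $Y$ consist of $\partial Q$ and of each other site of $Q$ with probability $z$, independently of each other and of the labels. By Proposition \ref{droplet}, inequality \eqref{peierls} holds for every $Y$. Averaging over $Y$,
\[
\Delta\,\E|X^*|\le C\kappa z|Q|+o(|Q|).
\]
Fix $n$, and let $x\in Q$ be an excited site at distance larger than $n$ from the complement of $Q$. The contour $\gamma(x)$ has a connected subset of $\min(n,|\gamma(x)|)$ sites that contains $x$, and this subset lies in $Q$. If it meets $Y$, then $x\in X^*$ by Proposition \ref{explore}(b). Letting $Q\nearrow\Z^\nu$, we obtain
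\[
\E\bigl[1-(1-z)^{\min(n,|\gamma(0)|)}\bigr]\le C\kappa z/\Delta .
\]
Divide by $z$, let $z\to0$, and then let $n\to\infty$. This gives $\E|\gamma(0)|\le C\kappa/\Delta\le\delta$ if $C_0$ is large enough. Together with \eqref{apriori}, it proves (a).

In particular all contours are almost surely finite. Call a site \emph{exterior} if it lies in no $\hat\gamma$. By translation invariance and Lemma \ref{geom}(b), the probability that $0$ is not exterior is at most
\[
\sum_x\E\,\frac{\mathbf 1\{x\text{ excited},\ 0\in\hat\gamma(x)\}}{|\gamma(x)|}
=\E\Bigl[\frac{|\hat\gamma(0)|}{|\gamma(0)|};\ 0\text{ excited}\Bigr]\le\E|\gamma(0)|\le\delta .
\]
Exterior sites are correct, and by Lemma \ref{geom}(a) they all have the same label. The events ``there is an exterior site with label $i$'' are thus disjoint and translation invariant, and their union has positive probability. If $\rho$ is ergodic, one of them has probability one. For this $i$ we have $\rho(\chi^i_0)\ge1-\delta$, and $i$ is unique because $\delta<\frac12$. Finally $\frac12e_i\le\rho(V_0)\le4\theta$, so that $e_i\le\delta\Delta$. This proves (b). \qed

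\end{document}
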